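\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Wc{\mathcal W}
\def\Ec{\mathcal E}
\def\Dc{\mathcal D}
\def\Bc{\mathcal B}
\def\Pt{\mathscr P_2(\R^n)}
\def\bX{\mathbf X}
\def\bY{\mathbf Y}
\def\by{\mathbf y}
\def\ba{\boldsymbol\alpha}
\def\fd{\mathfrak d}
\def\fe{\mathfrak e}
\def\ft{\mathfrak t}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\def\VM{V_{\mathrm{MKV}}}
\allowdisplaybreaks

\begin{document}

\title{Limit theory for optimal control of McKean--Vlasov dynamics\\ at critical growth, and the emergence of major agents}
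\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large population limit of cooperative stochastic control in the usual $L^2$ framework of McKean--Vlasov control: the dynamics are Lipschitz for the 2-Wasserstein metric, the controls are square integrable and the costs grow quadratically. The volatility may be degenerate and controlled, and no convexity is assumed. This is the borderline case excluded by the known general limit theorems. We show that the McKean--Vlasov problem is in general \emph{not} the limit of the $N$-agent problem. The planner can afford to send a few agents to distance $\sqrt N$, and their private noises then act on the population as a common noise. We also prove that nothing else can happen: the $N$-agent problem is always asymptotically equivalent to the control of finitely many major agents coupled with a continuum. When the data have limits at infinity, the values converge to the value of an explicit problem of this kind. Without such an assumption they need not converge at all. We recover the McKean--Vlasov limit when the volatility is sublinear or the interaction is subcritical. For drift control, sublinearity of the volatility is necessary and sufficient for this limit to hold for all costs.
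\end{abstract}

\section{Introduction}

Consider $N$ agents with states in $\R^n$, driven by independent Brownian motions $B^1,\dots,B^N$:
\begin{equation}\label{Nagent}
dX^i_t=b(t,X^i_t,\mu^N_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\mu^N_t,\alpha^i_t)\,dB^i_t,
\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{equation}
A planner who observes the whole system chooses the controls $\alpha^1,\dots,\alpha^N$ so as to minimize
\begin{equation}\label{JN}
J^N=\frac1N\sum_{i=1}^N\E\Big[\int_0^Tf(t,X^i_t,\mu^N_t,\alpha^i_t)\,dt+g(X^i_T,\mu^N_T)\Big].
\end{equation}
Let $V^N$ be the optimal cost. In the McKean--Vlasov control problem the population is replaced by one representative agent, and the empirical measure by the law of its state:
\begin{gather}
dX_t=b(t,X_t,\P_{X_t},\alpha_t)\,dt+\sigma(t,X_t,\P_{X_t},\alpha_t)\,dB_t,\label{MKV}\\
\VM=\inf_\alpha\E\Big[\int_0^Tf(t,X_t,\P_{X_t},\alpha_t)\,dt+g(X_T,\P_{X_T})\Big].\label{VMKV}
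\end{gather}
This paper is about the behavior of $V^N$ as $N\to\infty$. We assume that $b,\sigma$ have linear growth and are Lipschitz in $(x,\mu)$ for the 2-Wasserstein metric $\Wc_2$, that $f,g$ have quadratic growth, and that $f$ is quadratically coercive in the control; see Assumptions {\bf(A1)} and {\bf(A2)}.

Problem \eqref{VMKV} has been studied through the maximum principle \cite{CD} and through dynamic programming, with feedback controls in \cite{PW} and with open-loop controls in \cite{BCP}. The main reason for studying it is that it should describe Pareto optima of large populations \cite{CDL,BCP}, which presupposes that $V^N\to\VM$. This convergence was proved in \cite{CD} for linear dynamics and convex costs. The general theorems are due to Lacker \cite{Lacker} and, with common noise, to Djete, Possama\"i and Tan \cite{DPT}. Both rest on compactness and require a gap between two exponents: the data are continuous for $\Wc_p$, and the running cost is coercive of order $p'>p$. The quantitative results \cite{CDJS,DDJ,Munoz} concern additive noise and costs which are Lipschitz for $\Wc_1$. These works leave out the nonconvex case with $p=p'=2$, which arises for instance when the control cost is quadratic and the data depend nonlinearly on a variance.

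It turns out that the convergence is false in this case. Let the agents start at the origin of $\R^2$ and move by $dX^i_t=\alpha^i_t\,dB^i_t$, with scalar controls and running cost $a^2$. Let the terminal reward be the difference of the square roots of the two eigenvalues of $\int xx^\top\mu(dx)$. Then (Proposition \ref{P:example})
\[
\VM=0,\qquad\text{whereas}\qquad V^N=-\tfrac12\quad\text{for every }N .
\]
Indeed, for the representative agent the matrix $\E[X_TX_T^\top]$ is always a multiple of the identity. The planner of $N$ agents can instead send a single agent to distance $\sqrt N$, at an average cost of order one. This agent carries a macroscopic part of the second moment, and its noise is not averaged out. The same failure occurs in dimension one, with drift control, uncontrolled nondegenerate volatility and costs which are smooth functions of $x$, $a$ and the second moment (Theorem \ref{T:iff}).

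Our main results say what the limit is. Theorem \ref{T:equivalence} states that, under {\bf(A1)} and {\bf(A2)} alone, the $N$-agent problem is asymptotically equivalent to a \emph{mixed} problem. There the planner controls a number of individual agents which does not depend on $N$, together with a continuum for which the Brownian motions of these agents are a common noise. When the data have limits at infinity, Theorem \ref{T:limit} gives
\[
\lim_{N\to\infty}V^N=\inf_{K\ge0}V_K .
\]
Here $V_0=\VM$, and $V_K$ is the value of a conditional McKean--Vlasov problem with $K$ major agents, who start at the origin and follow the recession dynamics of \eqref{Nagent}. No universal bound on $K$ is possible, and without an assumption at infinity the limit points of $V^N$ can fill an interval. Major agents are usually part of the specification of a model \cite{Huang,CZ}. Here the agents are identical, and it is optimization that creates the major ones. The mechanism resembles the granular origin of aggregate fluctuations described by Gabaix \cite{Gabaix}.

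We also determine the scope of the McKean--Vlasov problem itself (Theorem \ref{T:MKV}): $\VM$ is exactly the best limiting cost among policies under which no agent reaches size $\sqrt N$. As a consequence, $V^N\to\VM$ if $\sigma$ is sublinear in $(x,a)$, or if the interaction is Lipschitz for some $\Wc_p$ with $p<2$. In particular the exponent gap of \cite{Lacker,DPT} is not needed for additive noise. We do not treat an exogenous common noise, and we obtain no rates.

The difficulty is that an arbitrary policy may spread the second moment over all scales between $1$ and $\sqrt N$, and may decide adaptively which agents to send far away. We therefore do not argue by compactness. We cut each trajectory at a geometric sequence of sizes, chosen by a pigeonhole argument in the spirit of concentration-compactness \cite{Lions}. The pieces at the top scale become the major agents. The other pieces are grouped into large batches, and each batch is replaced by a continuum (Lemma \ref{L:shadow}). In this last step the continuum follows the realized controls with a fresh noise and is rematched to the agents on a fine time grid. This idea appears in the shadow flows of Munoz \cite{Munoz}, where it relies on heat smoothing and bounded controls. To handle degenerate, controlled and unbounded volatilities we rematch with kernel weights, as in a regularized Markovian projection \cite{Gyongy}.

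Section \ref{S:formulation} contains the assumptions. In Section \ref{S:mixed} we introduce the mixed problem and prove the equivalence theorem. The limit is identified in Section \ref{S:limit}, and Section \ref{S:validity} deals with validity and failure of the McKean--Vlasov approximation. Three technical lemmas are proved in the Appendix.

\section{Formulation of the control problems}\label{S:formulation}

\subsection{Notations and assumptions}

Fix $T>0$, dimensions $n,d\ge1$, and a nonempty closed cone $A$ in a Euclidean space, for instance the whole space. Brownian motions are $d$-dimensional. We write $\Pt$ for the set of probability measures on $\R^n$ with $\|\mu\|_2^2:=\int|x|^2\mu(dx)<\infty$, and $\Wc_p$ for the $p$-Wasserstein metric. The data are Borel maps
\[
(b,\sigma,f):[0,T]\times\R^n\times\Pt\times A\to\R^n\times\R^{n\times d}\times\R,\qquad g:\R^n\times\Pt\to\R .
\]
When convenient we regard $g$ as a function of $(t,x,\mu,a)$ which does not depend on $(t,a)$. The following conditions hold throughout, for a constant $L\ge1$ and all values of the arguments.

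\medskip
\noindent{\bf(A1)} For $h\in\{b,\sigma\}$,
\[
|h(t,x,\mu,a)-h(t,x',\mu',a)|\le L\big(|x-x'|+\Wc_2(\mu,\mu')\big),\qquad |h(t,0,\delta_0,a)|\le L(1+|a|).
\]
\noindent{\bf(A2)} For $h\in\{f,g\}$ we have $|h(t,0,\delta_0,a)|\le L(1+|a|^2)$ and
\[
|h(t,x,\mu,a)-h(t,x',\mu',a)|\le L\big(1+|x|+|x'|+\|\mu\|_2+\|\mu'\|_2+|a|\big)\big(|x-x'|+\Wc_2(\mu,\mu')\big).
\]
Moreover,
\[
f(t,x,\mu,a)\ge L^{-1}|a|^2-L(1+|x|+\|\mu\|_2),\qquad g(x,\mu)\ge-L(1+|x|+\|\mu\|_2).
\]

\subsection{The $N$-agent problem and the McKean--Vlasov problem}

Fix $\pi\in\Pt$ and, for each $N$, initial positions $x_1,\dots,x_N$ (depending on $N$) whose empirical measure $\pi^N$ satisfies $\Wc_2(\pi^N,\pi)\to0$. Then $|x|^2$ is uniformly integrable under the $\pi^N$. In particular $\max_i|x_i|^2/N\to0$.

An \emph{$N$-agent control} consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $B^1,\dots,B^N$ for its filtration, and $A$-valued progressive processes $\alpha^i$ with $\E\int_0^T|\alpha^i_t|^2dt<\infty$. The states solve \eqref{Nagent} with $X^i_0=x_i$, and $V^N$ is the infimum of \eqref{JN}. We define the \emph{size} of agent $i$, and the rescaled largest size, by
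\begin{equation}\label{size}
S^i_t=\Big(\sup_{s\le t}|X^i_s|^2+\int_0^t|\alpha^i_s|^2ds\Big)^{1/2},\qquad \fm^N=\frac1{\sqrt N}\max_{i\le N}S^i_T .
\end{equation}

A \emph{private space} is a probability space $(\Omega^1,\Fc^1,\P^1)$ carrying a Brownian motion $B$ and a $\sigma$-algebra $\Gc$ independent of $B$, with the filtration generated by $\Gc$ and $B$. The infimum in \eqref{VMKV} is taken over private spaces, $\Gc$-measurable initial states of law $\pi$, and square integrable progressive controls.

The letter $C$ denotes constants which depend only on the data, on the initial conditions and, where it appears, on an upper bound $C_0$ for the cost. Further dependence is shown by a subscript.

\section{The mixed control problem}\label{S:mixed}

\subsection{Mixed systems and the equivalence theorem}

Let $0\le K\le N$. Take a filtered space $(\Omega^0,\Fc^0,\F^0,\P^0)$ with independent $\F^0$-Brownian motions $W^1,\dots,W^K$, which we call the \emph{common space}, and a private space. We work on their product, with the augmented product filtration. The expectations on the two factors and on the product are denoted $\E^0$, $\E^1$ and $\E$. An \emph{$(N,K)$-system} consists of It\^o processes
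\[
dX_t=\bar b_t\,dt+\bar\sigma_t\,dB_t,\qquad dZ^k_t=b^k_t\,dt+\sigma^k_t\,dW^k_t,\quad k=1,\dots,K,
\]
and $A$-valued controls $\alpha,a^1,\dots,a^K$. All processes are progressive and square integrable, those indexed by $k$ depend only on $\omega^0$, and $X_0$ is $\Gc$-measurable. We call $Z^1,\dots,Z^K$ the \emph{major agents} and $X$ the \emph{continuum}. As in \cite[Lemma 3.1]{BCP}, the conditional law of $X_t$ is obtained by freezing the common variable. We set
\[
\nu_t(\omega^0)=\P^1\circ X_t(\omega^0,\cdot)^{-1},\qquad \mu_t=\Big(1-\frac KN\Big)\nu_t+\frac1N\sum_{k=1}^K\delta_{Z^k_t}.
\]

We regard $\Omega^1\sqcup\{1,\dots,K\}$ as the set of agents, with weight $(1-K/N)\P^1$ on $\Omega^1$ and weight $1/N$ at each $k$. The average over agents is denoted $\langle\cdot\rangle$. We write $\bX=(X,Z^1,\dots,Z^K)$ for the state as a function of the agent, and similarly $\ba,\mathbf b,\boldsymbol\sigma$. Thus $\mu_t$ is the law of $\bX_t$ under $\langle\cdot\rangle$. The \emph{cost}, the \emph{energy} and the \emph{defect} of the system are given by
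\begin{gather*}
J=\E^0\Big\langle\int_0^Tf(t,\bX_t,\mu_t,\ba_t)\,dt+g(\bX_T,\mu_T)\Big\rangle,\qquad
\fe=1+\E^0\Big\langle|\bX_0|^2+\int_0^T|\ba_t|^2dt\Big\rangle,\\
\fd^2=\E^0\int_0^T\big\langle|\mathbf b_t-b(t,\bX_t,\mu_t,\ba_t)|^2+|\boldsymbol\sigma_t-\sigma(t,\bX_t,\mu_t,\ba_t)|^2\big\rangle\,dt .
\end{gather*}
The system is \emph{exact} if $\fd=0$. It \emph{starts from $\pi$} if $X_0$ has law $\pi$ and $Z^k_0=0$ for all $k$. An exact $(N,N)$-system is a solution of \eqref{Nagent}.

\begin{Lemma}\label{L:stability}
The following hold with constants depending only on $L$ and $T$.
\begin{itemize}
\item[\rm(i)] Given the noises, controls and initial conditions, there is a unique exact system. It satisfies $\E^0\langle\sup_t|\bX_t|^2\rangle\le C\fe$ and $\fe\le C(1+J^++\E^0\langle|\bX_0|^2\rangle)$.
\item[\rm(ii)] Let $\bX$ be any system, let $\bX'$ be an exact system with the same noises and controls, and put $\eps^2=\fd^2+\E^0\langle|\bX_0-\bX'_0|^2\rangle$. Then
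\[
\E^0\big\langle\sup_t|\bX_t-\bX'_t|^2\big\rangle\le C\eps^2,\qquad |J-J'|\le C\eps(\sqrt\fe+\eps).
\]
\end{itemize}
\end{Lemma}
\begin{proof}See Appendix \ref{A:stability}.\end{proof}

In particular the sequence $V^N$ is bounded.

\begin{Remark}\label{R:freeze}
After adding an independent uniform variable to $\Gc$, we can always find $X'_0$ of law $\pi$ with $\E|X_0-X_0'|^2=\Wc_2(\nu_0,\pi)^2$. Moreover, an exact $(N,0)$-system solves \eqref{MKV} for almost every fixed $\omega^0$. Lemma \ref{L:stability} therefore shows that every $(N,0)$-system satisfies
\begin{equation}\label{K=0}
J\ge\VM-C\eps(\sqrt\fe+\eps),\qquad\text{where }\eps=\fd+\Wc_2(\nu_0,\pi).
\end{equation}
\end{Remark}

A continuum at distance $\sqrt N$ cannot be imitated by $N$ agents, so we must keep it below this scale. Let $\psi_N(x)=\min(|x|,|x|^2/\sqrt N)$, which is $2$-Lipschitz. Define the \emph{tail} of a system by $\ft=\sup_t\E[\psi_N(X_t)^2]^{1/2}$. The value of the mixed control problem is
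\[
V^{N,K}_\delta=\inf\big\{J:\ \text{exact $(N,K)$-systems starting from $\pi$ with }\ft\le\delta\big\}.
\]

\begin{Theorem}\label{T:equivalence}
Under Assumptions {\bf(A1)} and {\bf(A2)},
\[
\lim_{\delta\downarrow0}\ \limsup_{K\to\infty}\ \limsup_{N\to\infty}\ \big|V^N-V^{N,K}_\delta\big|=0 .
\]
\end{Theorem}

The two inequalities are the subject of the next two subsections.

\subsection{From a mixed system to $N$ agents}

\begin{Lemma}\label{L:empirical}
Let $\hat\nu$ be the empirical measure of $N$ independent samples from $\nu\in\Pt$. For $\eta,\kappa\in(0,1)$,
\[
\E\,\Wc_2(\hat\nu,\nu)^2\le\eta^2\|\nu\|_2^2+C_\eta\,\kappa\,\|\nu\|_2+C\kappa^{-2}\int\psi_N^2\,d\nu .
\]
\end{Lemma}
\begin{proof}See Appendix \ref{A:empirical}.\end{proof}

\begin{Proposition}\label{P:sampling}
For every $C_0$ there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ and the following property. If $N\ge2K$, then for every exact $(N,K)$-system starting from $\pi$ with $J\le C_0$ there is an $N$-agent control such that
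\[
|J^N-J|\le\varpi\big(\ft+K/N+\Wc_2(\pi^N,\pi)\big).
\]
\end{Proposition}
\begin{proof}
By Lemma \ref{L:stability}(i), $\fe\le C$. On $\Omega^0\times(\Omega^1)^{N-K}$ consider the $K$ major agents together with $N-K$ copies of $(X,\alpha,B)$, which are independent given $\omega^0$. They form an $(N,N)$-system. Let $\hat\nu_t$ be the empirical measure of the copies. We apply Lemma \ref{L:empirical} for fixed $\omega^0$ and use $\psi_{N-K}\le2\psi_N$, obtaining
\[
\theta^2:=\sup_t\E\,\Wc_2(\hat\nu_t,\nu_t)^2\le\inf_{\eta,\kappa}\big(C\eta^2+C_\eta\kappa+C\kappa^{-2}\ft^2\big).
\]
The right-hand side tends to $0$ with $\ft$, and $\theta\le C$ in any case. The empirical measure of the $(N,N)$-system is within $\Wc_2(\hat\nu_t,\nu_t)$ of $\mu_t$. Hence its defect is at most $C\theta$, and its cost is within $C\theta$ of $J$.

At time $0$ this empirical measure is within $\Wc_2(\hat\nu_0,\pi)+C\sqrt{K/N}+\Wc_2(\pi,\pi^N)$ of $\pi^N$. Relabel the agents according to an optimal matching with $x_1,\dots,x_N$. The permutation is known at time $0$, so the noises remain independent Brownian motions. It remains to apply Lemma \ref{L:stability}(ii) with initial condition $(x_1,\dots,x_N)$.
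\end{proof}

\subsection{From $N$ agents to a mixed system}

The next lemma replaces a large batch of bounded It\^o processes by a single process with a private noise, which at each time copies the coefficients of a random member of the batch. The required size of the batch does not depend on the coefficients.

\begin{Lemma}\label{L:shadow}
For every $\eta\in(0,1)$ there are $H_\eta$ and $C_\eta$, depending only on $\eta,n,d$, with the following property. Let $H\ge H_\eta$. On a common space with independent Brownian motions $W^1,\dots,W^H$, let
\[
dY^q_t=b^q_t\,dt+\sigma^q_t\,dW^q_t,\qquad \sup_t|Y^q_t|\le1,\qquad\int_0^T\big(|b^q_t|+|\sigma^q_t|^2\big)dt\le1,\qquad q=1,\dots,H,
\]
with deterministic $Y^q_0$. Let $\Gamma\in\Fc^0$ be an event outside which all $Y^q,b^q,\sigma^q$ vanish identically. Then there are a private space and a progressive process $I$ with values in $\{1,\dots,H\}$, with $I_0$ uniform and $\Gc$-measurable, such that
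\[
\hat Y_t=Y^{I_0}_0+\int_0^tb^{I_s}_s\,ds+\int_0^t\sigma^{I_s}_s\,dB_s
\]
satisfies $\sup_t\E^1|\hat Y_t|^2\le C_\eta1_\Gamma$ a.s., and
\[
\sup_t\E\big|\hat Y_t-Y^{I_t}_t\big|^2\le\eta\,\P^0(\Gamma),\qquad
\E^0\sup_t\max_q\big|H\,\P^1(I_t=q)-1\big|\le\eta\,\P^0(\Gamma).
\]
\end{Lemma}
\begin{proof}See Appendix \ref{A:shadow}.\end{proof}

The following proposition is the core of the paper. It applies to every control of bounded cost, whether or not it is nearly optimal.

\begin{Proposition}\label{P:reduction}
Let $C_0>0$ and $\eps\in(0,1)$. There are $K_0$ and $C_\eps$ such that the following holds for every $K\ge K_0$ and all sufficiently large $N$. Given an $N$-agent control with $J^N\le C_0$, there is an $(N,K)$-system, whose common space extends the space of the control, with $Z^k_0=0$, $\fe\le C$ and
\begin{gather}
J\le J^N+\eps,\qquad \fd+\ft+\Wc_2(\nu_0,\pi)+\sup_t\E^0\big[1\wedge\Wc_2(\mu_t,\mu^N_t)\big]\le\eps,\label{red1}\\
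\sup_t\|\mu_t\|_2\le C_\eps,\qquad\frac1N\sum_{k=1}^K\int_0^T|\sigma^k_t|^2dt\le C_\eps1_{\{\fm^N\ge1/C_\eps\}}\quad\text{a.s.}\label{red2}
\end{gather}
\end{Proposition}

\begin{proof}
The proof has four steps.
\begin{itemize}
\item[I)] We choose thresholds for the sizes which carry little second moment.
\item[II)] We cut the trajectories at these thresholds and place the pieces in $N$ slots, $K$ of which receive the pieces of the top scale.
\item[III)] We show that the slots form a system with small defect and almost no additional cost.
\item[IV)] We replace all slots but the top $K$ by a continuum.
\end{itemize}
Three parameters $\Lambda\ge3$, $\eta\in(0,1)$ and $H\in\N$ are fixed at the end, in this order, as functions of $\eps$. The constants $C$ do not depend on them.

\medskip
\noindent{\bf Step I.} \emph{Choice of the thresholds.}
The sizes \eqref{size} are continuous, adapted and nondecreasing. Put $\Sigma_t=1+\frac1N\sum_i(S^i_t)^2$. By Lemma \ref{L:stability}(i), $\E\Sigma_T\le C_1$ for a constant $C_1\ge1$. Since $\int_0^\infty\P(\Sigma_T\ge M)\,dM\le C_1$, there is $M\in[2C_1,2C_1\Lambda]$ such that
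\begin{equation}\label{cap}
M\,\P(G)\le C_1/\log\Lambda,\qquad\text{where }G=\{\Sigma_T\ge M\}.
\end{equation}
Let $\tau=\inf\{t:\Sigma_t\ge M\}\wedge T$ and $S^i=S^i_\tau$. Then $\Sigma_\tau\le M$, and $\tau=T$ outside $G$.

Choose $R_*\ge2C_1\Lambda^2$, independent of $N$, such that $\frac1N\sum_i|x_i|^21_{\{|x_i|\ge R_*\}}\le1/\Lambda$ for all $N$. For $u\in[0,1]$ and $j\ge1$ let $R_j=R_*\Lambda^{u+j-1}$. For every $s\ge0$, a change of variables gives
\[
\int_0^1\sum_{j\ge1}R_j^2\,1_{\{R_j\le s\}}\,du=\frac1{\log\Lambda}\int_{R_*}^\infty r\,1_{\{r\le s\}}\,dr\le\frac{s^2}{2\log\Lambda}.
\]
We can therefore fix a deterministic $u$ such that
\begin{equation}\label{E}
\Ec:=\frac1N\sum_i\Big(|x_i|^21_{\{|x_i|\ge R_*\}}+\sum_{j\ge1}R_j^2\,1_{\{R_j\le S^i\}}\Big)\quad\text{satisfies}\quad\E[\Ec]\le\frac C{\log\Lambda}.
\end{equation}
Summing the geometric series, we also have $\Ec\le3\Sigma_\tau\le3M$.

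Let $\ell$ be the largest integer with $R_\ell^2\le N/H$. For large $N$ we have $2\le\ell\le\log N$ and $R_\ell^2>N/(H\Lambda^2)$. Set $R_0=0$. At a time $t\le\tau$, we say that agent $i$ is in \emph{layer} $j<\ell$ if $R_j\le S^i_t<R_{j+1}$, and in layer $\ell$ if $S^i_t\ge R_\ell$. For $j\ge1$, the number $n_j$ of agents with $S^i\ge R_j$ is at most $MN/R_j^2$. In particular
\[
n_\ell\le K_0:=\lceil2C_1\Lambda^3H\rceil .
\]

\medskip
\noindent{\bf Step II.} \emph{Construction of the slots.}
Let $K\ge K_0$. We create $K$ slots for layer $\ell$, and $H\lceil MN/(HR_j^2)\rceil$ slots for each layer $1\le j<\ell$. Write $\gamma N$ for their total number. Then $\gamma\le2M/R_1^2+(\ell H+K)/N$. Since $M\le R_1/\Lambda$, for large $N$ we have
\begin{equation}\label{gamma}
\gamma M\le3/\Lambda^2,\qquad\text{and so }\gamma\le1/6 .
\end{equation}
Let $D$ be a set of $\gamma N$ agents with the smallest values of $\E(S^i)^2$. Then
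\begin{equation}\label{D}
\Dc:=\frac1N\sum_{i\in D}(S^i)^2\quad\text{satisfies}\quad\E[\Dc]\le C_1\gamma .
\end{equation}
Each agent outside $D$ receives its own slot in layer $0$. There are now exactly $N$ slots.

For $j\ge1$, the $r$-th slot of layer $j$ is allotted to the $r$-th agent whose size reaches $R_j$ by time $\tau$, with ties broken by the index. By Step I there are enough slots. Put $\chi^{qi}_t=1$ if $t\le\tau$, slot $q$ has been allotted to agent $i$, and this agent is in the layer of $q$ at time $t$. We then say that $i$ \emph{occupies} $q$. Otherwise put $\chi^{qi}_t=0$. These processes are progressive. At any time an agent occupies at most one slot, and a slot has at most one occupant.

Add independent Brownian motions $\tilde B^q$ to the space. By L\'evy's theorem the processes
\[
dW^q_t=\sum_i\chi^{qi}_t\,dB^i_t+\Big(1-\sum_i\chi^{qi}_t\Big)d\tilde B^q_t
\]
are independent Brownian motions. Define
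\[
dY^q_t=\sum_i\chi^{qi}_t\,dX^i_t=:b^q_t\,dt+\sigma^q_t\,dW^q_t,\qquad a^q_t=\sum_i\chi^{qi}_t\alpha^i_t .
\]
The initial value is $Y^q_0=x_i1_{\{|x_i|<R_1\}}$ for the slot of agent $i$ in layer $0$, and $Y^q_0=0$ in the other layers. The slots form an $(N,N)$-system, whose empirical measure and cost we denote $\bar\mu_t$ and $\bar J$.

\medskip
\noindent{\bf Step III.} \emph{Defect and cost of the slots.}
Let $t\le\tau$ and let $q$ be a slot of layer $j$. Suppose first that $i$ occupies $q$. If $j=0$, then $Y^q_t=X^i_t$. If $j\ge1$, then $X^i_t-Y^q_t$ is the position of $i$ when it entered the layer. Either this position has norm at most $R_j$, or it equals $x_i$ and $|x_i|\ge R_*$. Suppose next that $q$ is vacant. Then either $Y^q_t=0$, or its former occupant has reached $R_{j+1}$ and $|Y^q_t|\le2R_{j+1}$. Consequently
\begin{equation}\label{match}
\frac1N\sum_{q,i}\chi^{qi}_t\,|Y^q_t-X^i_t|^2+\frac1N\sum_{q\text{ vacant}}|Y^q_t|^2\le5\Ec,\qquad t\le\tau .
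\end{equation}
There are as many vacant slots as agents who occupy no slot. These agents belong to $D$, so there are at most $\gamma N$ of them. Match each occupied slot with its occupant, and the vacant slots with the remaining agents. Since the slots do not move after $\tau$, we get
\begin{equation}\label{Wslots}
\Wc_2(\bar\mu_t,\mu^N_t)^2\le C(\Ec+\Dc)\ \text{ for }t\le\tau,\qquad\sup_{t\le T}\|\bar\mu_t\|_2^2\le C\Sigma_\tau\le CM .
\end{equation}

Put $\Upsilon=\Ec+\Dc+\gamma M+M1_G$. By \eqref{cap}--\eqref{D}, $\E[\Upsilon]\le C/\log\Lambda$. Let
\[
e^q_t=|b^q_t-b(t,Y^q_t,\bar\mu_t,a^q_t)|+|\sigma^q_t-\sigma(t,Y^q_t,\bar\mu_t,a^q_t)| .
\]
If $i$ occupies $q$, then $e^q_t\le C(|Y^q_t-X^i_t|+\Wc_2(\bar\mu_t,\mu^N_t))$. If $q$ is vacant, then $b^q_t,\sigma^q_t,a^q_t$ vanish and $e^q_t\le C(1+|Y^q_t|+\|\bar\mu_t\|_2)$. Times $t>\tau$ occur only on $G$. Hence, by \eqref{match} and \eqref{Wslots},
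\begin{equation}\label{defslots}
\frac1N\sum_q(e^q_t)^2\le C\Upsilon,\qquad t\le T .
\end{equation}

We compare the costs through the same matching. Consider first the running cost up to time $\tau$, together with the terminal cost outside $G$.
\begin{itemize}
\item By {\bf(A2)} and the Cauchy--Schwarz inequality, the contributions of the occupied slots and of their occupants differ by at most $C(\Sigma_T\Upsilon)^{1/2}$.
\item The vacant slots contribute at most $C(\Ec+\gamma M)$.
\item The agents who occupy no slot contribute at least $-C(\Dc+\gamma M)$.
\end{itemize}
The remaining terms arise on $G$. There the slots contribute at most $CM$, and the agents at least $-C\Sigma_T^{1/2}$, by the lower bounds in {\bf(A2)}. Altogether,
\begin{equation}\label{costslots}
\bar J\le J^N+C\,\E\big[(\Sigma_T\Upsilon)^{1/2}+\Upsilon\big]\le J^N+C(\log\Lambda)^{-1/2}.
\end{equation}

\medskip
\noindent{\bf Step IV.} \emph{Construction of the continuum.}
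Let $H\ge H_\eta$. The space of the slots is our common space, and the $K$ slots of layer $\ell$ are our major agents. Split each layer $1\le j<\ell$ into batches of $H$ consecutive slots, and regard layer $0$ as a single batch; it has at least $H$ slots for large $N$. For a batch $\Bc$ of layer $j$ put $r_\Bc=C_2R_{j+1}$. Recall that $M\le R_1^2$. By {\bf(A1)}, we can choose the constant $C_2$ so that, for $q\in\Bc$,
\[
\sup_t|Y^q_t|\le r_\Bc,\qquad\int_0^T|a^q_t|^2dt\le r_\Bc^2,\qquad\int_0^T\Big(\frac{|b^q_t|}{r_\Bc}+\frac{|\sigma^q_t|^2}{r_\Bc^2}\Big)dt\le1 .
\]
Let $\Gamma_\Bc$ be the event that some slot of $\Bc$ is allotted. In layer $j\ge1$ this event occurs for $\lceil n_j/H\rceil$ batches. Therefore, since $HR_\ell^2\le N$,
\begin{equation}\label{Theta}
\frac1N\sum_\Bc|\Bc|\,r_\Bc^2\,1_{\Gamma_\Bc}\le C\Big(R_1^2+\sum_{j=1}^{\ell-1}\frac{n_j+H}N\,R_{j+1}^2\Big)\le C\big(R_1^2+\Lambda^2\Ec+1\big)\le\Theta,
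\end{equation}
where $\Theta$ is a constant which depends on $\Lambda$ but not on $\eta,H,K,N$. This bound is what allows us to sum the errors over an unbounded number of layers.

Apply Lemma \ref{L:shadow} to the processes $Y^q/r_\Bc$, $q\in\Bc$, for each batch. The representative agent first draws a batch $\Bc$ with probability $|\Bc|/(N-K)$, using $\Gc$. Its state is then $X=r_\Bc\hat Y$ and its control is $\alpha_t=a^{I_t}_t$, where $\hat Y$ and $I$ are the processes given by the lemma for that batch. This defines an $(N,K)$-system. We let the label $I_t$ of a major agent be its own slot. Assume that $\eta\Theta\le1$. The lemma and \eqref{Theta} have three consequences.
\begin{itemize}
\item[(a)] $\sup_t\E^0\langle|\bX_t-Y^{I_t}_t|^2\rangle\le\eta\Theta$.
\item[(b)] Let $h^q$ be processes on the common space, with $\int_0^T|h^q_t|\,dt\le Cr_\Bc^2$ for $q\in\Bc$. Then
\[
\E^0\int_0^T\Big|\langle h^{I_t}_t\rangle-\frac1N\sum_qh^q_t\Big|\,dt\le C\eta\Theta .
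\]
The same holds at a fixed time, without the time integrals.
\item[(c)] $\sup_t\E^0\,\Wc_2(\mu_t,\bar\mu_t)^2\le C\eta\Theta$.
\end{itemize}
To obtain (c), couple $\bX_t$ with $Y^{I_t}_t$ and use (a). Within a batch, the squared $\Wc_2$-distance between the law of $Y^{I_t}_t$ and the empirical measure of the batch is at most $4r_\Bc^2\max_q\big||\Bc|\,\P^1(I_t=q)-1\big|$, and we sum these bounds by \eqref{Theta}.

By (b) with $h^q=|a^q|^2$, we have $\fe\le C$. By (c) and \eqref{Wslots}, $\E^0\|\mu_t\|_2^2\le C$. Now apply (b) to $(e^q)^2$, to $f(t,Y^q_t,\bar\mu_t,a^q_t)$ and to $g(Y^q_T,\bar\mu_T)$. Then replace $(Y^{I_t}_t,\bar\mu_t)$ by $(\bX_t,\mu_t)$, using (a), (c) and the Lipschitz bounds. With \eqref{defslots} and \eqref{costslots} this gives
\[
\fd^2\le C\Big(\frac1{\log\Lambda}+\eta\Theta\Big),\qquad J\le J^N+C\Big(\frac1{\log\Lambda}+\eta\Theta\Big)^{1/2}.
\]
Below layer $\ell$ we have $\psi_N(Y^q_t)^2\le4R_\ell^2|Y^q_t|^2/N\le4|Y^q_t|^2/H$. Hence (a) and (b) give $\ft^2\le C(\eta\Theta+1/H)$. By \eqref{cap}, \eqref{Wslots} and (c),
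\[
\E^0\big[1\wedge\Wc_2(\mu_t,\mu^N_t)^2\big]\le C\Big(\frac1{\log\Lambda}+\eta\Theta\Big).
\]
The measure $\bar\mu_0=(1-K/N)\nu_0+(K/N)\delta_0$ is deterministic, so \eqref{Wslots} also gives $\Wc_2(\nu_0,\pi)^2\le C/\log\Lambda$ for large $N$. We obtain \eqref{red1} by taking first $\Lambda$ large, then $\eta$ small, and then $H\ge H_\eta$ large.

Finally, Lemma \ref{L:shadow}, \eqref{Wslots} and \eqref{Theta} give $\|\mu_t\|_2^2\le CM+C_\eta\Theta$. The sum in \eqref{red2} is at most $CM$ by {\bf(A1)}, and it vanishes unless some size reaches $R_\ell>\sqrt{N/H}/\Lambda$. This proves \eqref{red2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equivalence}]
Let $C_0=1+\sup_N|V^N|$. By Proposition \ref{P:sampling}, for every $K$,
\[
\limsup_N\,(V^N-V^{N,K}_\delta)\le\varpi(2\delta).
\]
Conversely, apply Proposition \ref{P:reduction} to an $\eps$-optimal control. By Lemma \ref{L:stability}(ii) and Remark \ref{R:freeze}, we can pass to an exact system starting from $\pi$. Its cost is at most $V^N+C\eps$. Its tail is at most $C\eps$, because $\psi_N$ is $2$-Lipschitz. If $C\eps\le\delta$, it follows that $V^{N,K}_\delta\le V^N+C\eps$ for $K\ge K_0$ and large $N$. Since $\eps$ is arbitrary, the proof is complete.
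\end{proof}

\section{Identification of the limit}\label{S:limit}

The major agents see the data at distance $\sqrt N$, so we need an assumption at infinity. For $\nu\in\Pt$ and $\by=(y_1,\dots,y_K)\in(\R^n)^K$, write
\[
\nu\oplus_N\by=\Big(1-\frac KN\Big)\nu+\frac1N\sum_{k=1}^K\delta_{\sqrt Ny_k}.
\]
Let $\N'$ be an infinite subset of $\N$, typically $\N$ itself.

\medskip
\noindent{\bf(A3)} Let $h\in\{b,\sigma,f,g\}$, with $p=1$ for $b,\sigma$ and $p=2$ for $f,g$. There are functions $h_\infty$ and $h_K$, $K\ge0$, such that for all $R$ and $K$, as $N\to\infty$ in $\N'$,
\begin{align*}
\sup_{t,a}\ \sup_{|y|\le R}\ \frac{|N^{-p/2}h(t,\sqrt Ny,\delta_0,\sqrt Na)-h_\infty(t,y,a)|}{(1+|a|)^p}&\longrightarrow0,\\
\sup_{t,x,a}\ \sup_{\|\nu\|_2+|\by|\le R}\ \frac{|h(t,x,\nu\oplus_N\by,a)-h_K(t,x,\nu,\by,a)|}{(1+|x|+|a|)^p}&\longrightarrow0 .
\end{align*}

\begin{Remark}
The first condition holds if $h(t,\cdot,\delta_0,\cdot)$ is positively $p$-homogeneous up to terms of lower order, uniformly in $t$. For the second, suppose that $h=\tilde h(t,x,\int\phi\,d\mu,a)$, where $\phi$ is continuous and vector valued, and $r^{-2}\phi(r\,\cdot)\to\phi_\infty$ locally uniformly as $r\to\infty$. Suppose also that $\tilde h/(1+|x|+|a|)^p$ is continuous in its third argument, uniformly in the others. Then the condition holds with
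\[
h_K(t,x,\nu,\by,a)=\tilde h\Big(t,x,\int\phi\,d\nu+\sum_k\phi_\infty(y_k),a\Big).
\]
This covers nonlinear dependence on means and covariances.
\end{Remark}

On the product of a common and a private space, consider
\begin{equation}\label{limitsys}
\begin{aligned}
dX_t&=b_K(t,X_t,\nu_t,\bY_t,\alpha_t)\,dt+\sigma_K(t,X_t,\nu_t,\bY_t,\alpha_t)\,dB_t,&\qquad\P_{X_0}&=\pi,\\
dY^k_t&=b_\infty(t,Y^k_t,\beta^k_t)\,dt+\sigma_\infty(t,Y^k_t,\beta^k_t)\,dW^k_t,&Y^k_0&=0,
\end{aligned}
\end{equation}
where $\bY=(Y^1,\dots,Y^K)$ and $\nu_t$ is the law of $X_t$ given $\omega^0$. The controls are $A$-valued, progressive and square integrable, and the $\beta^k$ depend only on $\omega^0$. Let $V_K$ be the infimum of
\[
\E\Big[\int_0^T\Big(f_K(t,X_t,\nu_t,\bY_t,\alpha_t)+\sum_{k=1}^Kf_\infty(t,Y^k_t,\beta^k_t)\Big)dt+g_K(X_T,\nu_T,\bY_T)+\sum_{k=1}^Kg_\infty(Y^k_T)\Big].
\]
By Remark \ref{R:freeze}, $V_0=\VM$.

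\begin{Theorem}\label{T:limit}
Under Assumptions {\bf(A1)}, {\bf(A2)} and {\bf(A3)},
\[
\lim_{N\to\infty,\ N\in\N'}V^N=\inf_{K\ge0}V_K .
\]
\end{Theorem}

\begin{proof}
\emph{Stability of \eqref{limitsys}.} We have
\[
\Wc_2(\nu\oplus_N\by,\nu'\oplus_N\by')^2\le\Wc_2(\nu,\nu')^2+|\by-\by'|^2,\qquad\|\nu\oplus_N\by\|_2^2\le\|\nu\|_2^2+|\by|^2 .
\]
Hence the functions $h_K$ inherit the bounds of {\bf(A1)} and {\bf(A2)}, with the square roots of these right-hand sides in place of $\Wc_2(\mu,\mu')$ and $\|\mu\|_2$. The functions $h_\infty$ inherit the same bounds without constant or measure terms. The proof of Lemma \ref{L:stability} therefore applies to \eqref{limitsys}, once the continuum and each major agent are given weight one in $\langle\cdot\rangle$. The constants do not depend on $K$.

\emph{Upper bound.} Fix $K$ and a solution of \eqref{limitsys}. Keep $(X,\alpha)$, and put $Z^k=\sqrt NY^k$ and $a^k=\sqrt N\beta^k$. This is an $(N,K)$-system starting from $\pi$, with $\mu_t=\nu_t\oplus_N\bY_t$. By {\bf(A1)} and {\bf(A2)},
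\begin{equation}\label{nomu}
N^{-p/2}\big|h(t,\sqrt Ny,\mu,\sqrt Na)-h(t,\sqrt Ny,\delta_0,\sqrt Na)\big|\le\frac{C}{\sqrt N}\,\|\mu\|_2\,\big(1+|y|+|a|+\|\mu\|_2\big)^{p-1}.
\end{equation}
By \eqref{nomu}, {\bf(A3)} and dominated convergence, the defect of this system tends to $0$ and its cost tends to the cost of the given solution. Its tail tends to $0$ as well, since $\sup_t|X_t|$ is square integrable. Lemma \ref{L:stability} and Proposition \ref{P:sampling} yield $\limsup V^N\le V_K$.

\emph{Lower bound.} Fix $\eps$, and apply Proposition \ref{P:reduction} with $K=K_0$ to an $\eps$-optimal $N$-agent control. Put $Y^k=Z^k/\sqrt N$ and $\beta^k=a^k/\sqrt N$. By \eqref{red2}, $\|\nu_t\|_2+|\bY_t|\le3C_\eps$ a.s., and the energy is bounded. We can thus use the uniform convergence in {\bf(A3)}, together with \eqref{nomu}. It shows that $(X,\bY)$ satisfies the equations in \eqref{limitsys} with a defect at most $C\eps+o(1)$, and that its cost for the limit problem is at most $V^N+2\eps+o(1)$. Also $\Wc_2(\nu_0,\pi)\le\eps$. By stability, $V_K\le V^N+C\eps+o(1)$, with $C$ independent of $K$. Hence $\inf_KV_K\le\liminf V^N$.
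\end{proof}

\section{Validity and failure of the McKean--Vlasov approximation}\label{S:validity}

\subsection{Policies without macroscopic agents}

\begin{Theorem}\label{T:MKV}
Suppose that Assumptions {\bf(A1)} and {\bf(A2)} hold.
\begin{itemize}
\item[\rm(i)] Every sequence of $N$-agent controls with $\fm^N\to0$ in probability satisfies $\liminf J^N\ge\VM$, and there is such a sequence with $J^N\to\VM$. Thus $V^N\to\VM$ if and only if $\fm^N\to0$ in probability for some sequence of controls with $J^N-V^N\to0$.
\item[\rm(ii)] If $\sup_t|\sigma(t,x,\delta_0,a)|=o(|x|+|a|)$ as $|x|+|a|\to\infty$, then $V^N\to\VM$.
\item[\rm(iii)] If {\bf(A1)} and {\bf(A2)} hold with $\Wc_p(\mu,\mu')$ in place of $\Wc_2(\mu,\mu')$ for some $p\in[1,2)$, then $V^N\to\VM$.
\end{itemize}
\end{Theorem}

\begin{proof}
Fix a control for \eqref{MKV} and apply Proposition \ref{P:sampling} with $K=0$ and a trivial common space. The tail tends to $0$, so $J^N$ tends to the cost of this control. The independent copies used in that proof have identically distributed, square integrable sizes, whose maximum is $o(\sqrt N)$ in probability. By Lemma \ref{L:stability}(ii) the same is true for the exact system. A diagonal argument gives the sequence claimed in (i). In particular $\limsup V^N\le\VM$.

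For the lower bounds it suffices to consider controls with $J^N\le C_0$. Fix $\eps$, and take the $(N,K)$-system of Proposition \ref{P:reduction} with $K=K_0$. Put
\[
v^2=\frac1N\sum_{k=1}^K\E^0\int_0^T|\sigma^k_t|^2dt\le C .
\]
We build an $(N,0)$-system as follows. With probability $1-K/N$ the representative agent follows $(X,\alpha)$. For each $k$, with probability $1/N$, it uses the control $a^k$ and follows $\tilde Z^k=\int b^k\,dt+\int\sigma^k\,dB$. Since $\frac1N\sum_k\E|\tilde Z^k_t-Z^k_t|^2\le2v^2$, the defect and the cost change by at most $Cv$. By \eqref{K=0}, for large $N$,
\begin{equation}\label{v}
J^N\ge\VM-C(\eps+v).
\end{equation}

(i) If $\fm^N\to0$ in probability, then $v\to0$ by \eqref{red2}. We conclude by \eqref{v}, letting $\eps\to0$.

(ii) For every $\eta>0$ we have $|\sigma(t,x,\mu,a)|\le\eta(|x|+|a|)+C_\eta(1+\|\mu\|_2)$. Hence $v^2\le2\eps^2+C\eta^2+C_\eta K/N$. So $\limsup v\le2\eps$, and we conclude again by \eqref{v}.

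(iii) By \eqref{red2} and H\"older's inequality,
\[
\Wc_p(\mu_t,\nu_t)\le C\,C_\eps(K/N)^{\frac1p-\frac12},\qquad\frac1N\sum_k|Z^k_t|\le C_\eps(K/N)^{1/2}.
\]
By the second bound and {\bf(A2)}, the major agents contribute at least $-o(1)$ to $J$. By the first bound, the continuum alone is an $(N,0)$-system with defect at most $2\eps+o(1)$ and cost at most $J+o(1)$. We conclude by \eqref{K=0}.
\end{proof}

\subsection{A necessary and sufficient condition for drift control}

\begin{Theorem}\label{T:iff}
Let $A=\R^n$, $b=b_0(x)+a$ and $\sigma=\sigma(x)$, with $b_0$ and $\sigma$ Lipschitz, and fix the initial conditions. Then $V^N\to\VM$ for all costs satisfying {\bf(A2)} if and only if $\sigma(x)=o(|x|)$ as $|x|\to\infty$.
\end{Theorem}

\begin{proof}
Sufficiency is Theorem \ref{T:MKV}(ii). Suppose that $\sigma$ is not sublinear. Since it is Lipschitz, there are a unit vector $e$ and an infinite set $\N'$ along which $\sigma(\sqrt Ne)/\sqrt N\to\sigma_*\ne0$. All limits below are taken along $\N'$. Choose a symmetric matrix $Q$ with $2|\sigma_*^\top Qe|=1$, and set $\Phi(\mu)=\int x\cdot Qx\,\mu(dx)$. In both problems, It\^o's formula gives
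\[
d\Phi(\mu_t)=F_t\,dt+dM_t,\qquad|F_t|\le c_0\big\langle1+|\bX_t|^2+|\ba_t|^2\big\rangle,
\]
for a constant $c_0$. For \eqref{MKV} we have $M=0$. For \eqref{Nagent}, $M$ is a local martingale whose quadratic variation has density $v_t=4N^{-2}\sum_i|\sigma(X^i_t)^\top QX^i_t|^2$.

Let $\bar X$ be the uncontrolled diffusion with initial law $\pi$, and let $r_*=\E[\bar X_T\cdot Q\bar X_T]+e\cdot Qe$. For a small $h\in(0,T/2)$ define
\begin{gather*}
\zeta(t,r)=\frac{(t-T+h)^+}h\;h^{1/4}\cos\frac{r-r_*}{h^{1/4}},\qquad g(x,\mu)=\zeta(T,\Phi(\mu)),\\
f(t,x,\mu,a)=h^2|a|^2+1_{\{t>T-h\}}\big(c_0(1+|x|^2+|a|^2)-\partial_t\zeta(t,\Phi(\mu))\big).
\end{gather*}
These costs satisfy {\bf(A2)}. For \eqref{MKV}, the chain rule gives $g-\int_{T-h}^T\partial_t\zeta\,dt=\int_{T-h}^T\partial_r\zeta\,F_t\,dt$. Since $|\partial_r\zeta|\le1$, it follows that $\VM\ge0$.

In the $N$-agent problem, let $\alpha^1=\sqrt Ne/h$ on $[T-2h,T-h]$, and let all controls vanish otherwise. The states have finite moments of every order, so $M$ is a martingale. By It\^o's formula,
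\begin{equation}\label{ito}
J^N\le Ch-\frac1{2h^{1/4}}\int_{T-h}^T\frac{t-T+h}h\;\E\Big[v_t\cos\frac{\Phi(\mu^N_t)-r_*}{h^{1/4}}\Big]dt ,
\end{equation}
where, here and below, $C$ does not depend on $h$ or $N$.

Put $Y=X^1/\sqrt N$. The control displaces $Y$ by $e$, so $\E\sup_t|Y_t|^4\le C$. Also $Y_{T-2h}\to0$ in $L^4$. Hence $\limsup_N\E|Y_t-e|^4\le Ch^2$ for $t\in[T-h,T]$. The other agents are independent and uncontrolled, and $N^{-2}\sum_i(1+|x_i|^4)\to0$. Their contribution to $v_t$ therefore tends to $0$ in $L^1$. Their contribution to $\Phi(\mu^N_t)$ tends in $L^1$ to $\E[\bar X_t\cdot Q\bar X_t]$, which is Lipschitz in $t$. Thus, for $t\in[T-h,T]$,
\[
\limsup_N\ \E\big[|v_t-1|+|\Phi(\mu^N_t)-r_*|\big]\le C\sqrt h .
\]
The expectation in \eqref{ito} is bounded, and its lower limit is at least $1-Ch^{1/4}\ge1/2$. We conclude that $\limsup V^N\le Ch-h^{3/4}/8<0\le\VM$ if $h$ is small enough.
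\end{proof}

For $n=d=1$ and $\sigma(x)=x$ or $\sigma(x)=\sqrt{1+x^2}$ one may take $\N'=\N$, so the gap is present for all large $N$.

\subsection{An explicit example}

Let $n=d\ge2$, $A=\R$, $x_i=0$ and $\pi=\delta_0$. Denote by $s_1(\mu)\le s_2(\mu)\le\dots\le s_n(\mu)$ the square roots of the eigenvalues of $\int xx^\top\mu(dx)$. If $\xi$ has law $\mu$, they are the singular values of the map $v\mapsto v\cdot\xi$ from $\R^n$ to $L^2$. Hence they are $1$-Lipschitz for $\Wc_2$ and at most $\|\mu\|_2$. Take
\[
b=0,\qquad\sigma=aI_n,\qquad f=a^2,\qquad g(x,\mu)=w(x)|x|^2-\big(s_2(\mu)-s_1(\mu)\big),
\]
where either $w=0$ or $w(x)=\sin^2\log\log(3+|x|^2)$. Assumptions {\bf(A1)} and {\bf(A2)} hold in both cases.

\begin{Proposition}\label{P:example}
In both cases $\VM=0$. Moreover:
\begin{itemize}
\item[\rm(i)] If $n=2$ and $w=0$, then $V^N=-1/2$ for every $N$.
\item[\rm(ii)] If $w=0$, then $V_K=0$ for $K\le n-2$, while $\lim V^N\le V_{n-1}<0$.
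\item[\rm(iii)] If $n=2$ and $w\neq0$, then the set of limit points of $V^N$ is the interval $[-1/2,-1/6]$.
\end{itemize}
\end{Proposition}

\begin{proof}
For the representative agent, $\E^1[X_TX_T^\top]=\E^1[\int_0^T\alpha_t^2dt]\,I_n$. Thus $s_1=s_2$ and $\VM=0$. We shall use the following control. If $n=2$ and $dY=\beta\,dW$ with $Y_0=0$, take $\beta_t=(T-t)^{-1/2}$ until $|Y|$ reaches a given level $r$, and $\beta_t=0$ afterwards. By a time change, $|Y_T|=r$ a.s.\ and $\E\int_0^T\beta_t^2dt=r^2/2$.

(i) By It\^o's isometry, $J^N\ge\E[\frac12\|\mu^N_T\|_2^2-\|\mu^N_T\|_2]\ge-\frac12$. Equality holds if $X^1/\sqrt N$ follows the control above with $r=1$ and the other agents stay at the origin.

(ii) Assumption {\bf(A3)} holds with $\N'=\N$. In the limit problem the reward is computed from the matrix $cI_n+\sum_kY^k_T(Y^k_T)^\top$, where $c=\E^1\int_0^T\alpha_t^2dt$. If $K\le n-2$, its two smallest eigenvalues both equal $c$, so $V_K=0$. If $K=n-1$, take $\alpha=0$ and let every $\beta^k$ equal a constant $\beta>0$. The vectors $Y^k_T$ are a.s.\ linearly independent. The cost is therefore $(n-1)T\beta^2-c'\beta$ with $c'>0$, which is negative for small $\beta$.

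(iii) Let $\N'$ be a set along which $\sin^2\log\log N\to w_0$. Every $w_0\in[0,1]$ arises in this way, and every infinite set of integers contains such a set. Assumption {\bf(A3)} holds along $\N'$, with $g_\infty(y)=w_0|y|^2$. If $\lambda_1\le\lambda_2$ are the eigenvalues of $\sum_kY^k_T(Y^k_T)^\top$, the reward is $\sqrt{c+\lambda_2}-\sqrt{c+\lambda_1}\le|\bY_T|$. Every cost in the limit problem is thus at least
\[
\E\Big[\Big(\frac12+w_0\Big)|\bY_T|^2-|\bY_T|\Big]\ge-\frac1{2+4w_0}.
\]
This bound is attained with $K=1$, $\alpha=0$ and the control above with $r=1/(1+2w_0)$. The claim follows from Theorem \ref{T:limit}.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of the stability Lemma \ref{L:stability}}\label{A:stability}

Since $\mu_t$ is the law of $\bX_t$ under $\langle\cdot\rangle$, we have $\|\mu_t\|_2^2=\langle|\bX_t|^2\rangle$ and $\Wc_2(\mu_t,\mu'_t)^2\le\langle|\bX_t-\bX'_t|^2\rangle$. In the setting of (ii), let $\Delta(t)=\E^0\langle\sup_{s\le t}|\bX_s-\bX'_s|^2\rangle$. Apply Doob's inequality and {\bf(A1)} to each equation, and average over the agents. This gives $\Delta(t)\le C\eps^2+C\int_0^t\Delta(s)\,ds$, and so $\Delta(T)\le C\eps^2$. The same computation proves that the Picard iterations converge, and gives the moment bound in (i). The bound on $|J-J'|$ then follows from {\bf(A2)} and the Cauchy--Schwarz inequality. Finally, for an exact system the lower bounds in {\bf(A2)} give
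\[
J\ge L^{-1}\,\E^0\Big\langle\int_0^T|\ba_t|^2dt\Big\rangle-C\sqrt\fe,
\]
which implies the bound on $\fe$.\qed

\section{Proof of Lemma \ref{L:empirical}}\label{A:empirical}

We use a dyadic decomposition, as in \cite{FG}. Split each shell $\{2^j\le|x|<2^{j+1}\}$, $j\in\mathbb Z$, into at most $C_\eta$ cells $c$ of diameter at most $\eta2^j$, and put $r_c=2^j$. The origin is a cell with $r_c=0$. Couple the mass $\nu(c)\wedge\hat\nu(c)$ within each cell, and the remaining mass arbitrarily. Then
\[
\Wc_2(\hat\nu,\nu)^2\le\eta^2\|\nu\|_2^2+8\sum_cr_c^2\,|\hat\nu(c)-\nu(c)| .
\]
For $r_c\le\kappa\sqrt N$ we use $\E|\hat\nu(c)-\nu(c)|\le\sqrt{\nu(c)/N}$. By the Cauchy--Schwarz inequality, the expected sum over these cells is at most
\[
\|\nu\|_2\Big(\sum_{r_c\le\kappa\sqrt N}r_c^2/N\Big)^{1/2}\le C_\eta\,\kappa\,\|\nu\|_2 .
\]
For the other cells we use $\E|\hat\nu(c)-\nu(c)|\le2\nu(c)$, and the fact that $r_c\le\psi_N/\kappa$ on $c$.\qed

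\section{Proof of Lemma \ref{L:shadow}}\label{A:shadow}

We may assume that $\P^0(\Gamma)>0$. In this proof constants depend only on $n$, $d$ and, where indicated, on a parameter $\theta\in(0,1)$.

\medskip
\noindent{\bf Step I.} \emph{Construction of the labels.}
Let $\varphi$ be the probability density on $\R^n$ proportional to $\exp(-\sqrt{1+|y|^2/\theta^2})$. Then
\[
\int|y|^2\varphi\le C\theta^2,\qquad\varphi(y-z)\le e^{|z|/\theta}\varphi(y),\qquad|D^j\varphi|\le C_\theta\varphi\quad\text{for }j\le4 .
\]
Put $\rho_t(y)=\frac1H\sum_q\varphi(y-Y^q_t)$. Fix a grid $t_k=kh$ of $[0,T]$, and define the weights
\[
w^q_k(y)=\frac{\varphi(y-Y^q_{t_k})}{H\rho_{t_k}(y)} .
\]
They sum to one. Since $|Y^q|\le1$,
\begin{equation}\label{weights}
|D^jw^q_k|\le C_\theta/H,\qquad j=0,1,2 .
\end{equation}
Let $\Gc$ carry independent random variables: a uniform label $I_0$, a variable $\xi$ with density $\varphi$, and a sequence of uniform variables on $[0,1]$. We define $I$ and $\bar Y=\hat Y+\xi$ recursively. The label is constant on each $[t_k,t_{k+1})$, and we set $I_T=I_{T-}$. For $k\ge1$, the label $I_{t_k}$ is drawn from $(w^q_k(\bar Y_{t_k}))_q$ with a fresh uniform variable. Note that the conditional law of $I_0$ given $\bar Y_0$ is also $(w^q_0(\bar Y_0))_q$.

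For fixed $\omega^0$, let $P^q_{s,t}$ be convolution with the Gaussian law of mean $\int_s^tb^q$ and covariance $\int_s^t\sigma^q(\sigma^q)^\top$, which may be degenerate. Given $\omega^0$, the coefficients $b^q,\sigma^q$ are deterministic. Hence $\bar Y_{t_k}$ has a density $u_k$ under $\P^1$, the pair $(\bar Y_{t_k},I_{t_k})$ has density $w^q_ku_k$, and
\[
u_0=\rho_0,\qquad u_{k+1}=T_ku_k,\qquad\text{where }T_kv=\sum_qP^q_{t_k,t_{k+1}}(w^q_kv).
\]

\medskip
\noindent{\bf Step II.} \emph{Pathwise comparison of $u_k$ and $\rho_{t_k}$.}
Introduce the notation
\begin{gather*}
[v]_j=\sum_{i\le j}\int(1+|y|^2)\,|D^iv(y)|\,dy,\qquad\mathcal L^q_tv=-b^q_t\cdot\nabla v+\tfrac12{\rm tr}\big(\sigma^q_t(\sigma^q_t)^\top D^2v\big),\\
\Delta^q_k=\int_{t_k}^{t_{k+1}}\big(|b^q_t|+|\sigma^q_t|^2\big)dt,\qquad\Delta_k=\frac1H\sum_q\Delta^q_k .
\end{gather*}
Thus $\sum_k\Delta_k\le1$. Let $t\in[t_k,t_{k+1}]$. Computing the second moment of a Gaussian law gives $[P^q_{t_k,t}v]_j\le(1+2\Delta^q_k)[v]_j$. The identity $P^q_{t_k,t}v-v=\int_{t_k}^t\mathcal L^q_sP^q_{t_k,s}v\,ds$ then gives $[P^q_{t_k,t}v-v]_j\le C\Delta^q_k[v]_{j+2}$. Combining these bounds with \eqref{weights} and $\sum_qw^q_k=1$, we get
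\begin{equation}\label{T}
[T_kv]_0\le(1+C_\theta\Delta_k)[v]_0,\qquad[T_kv-v]_0\le C_\theta\Delta_k[v]_2 .
\end{equation}
Define, path by path, the smooth functions
\begin{align*}
M_t&=\rho_t-\rho_0-\frac1H\sum_q\int_0^t\mathcal L^q_s\,\varphi(\cdot-Y^q_s)\,ds,\\
r_k&=\frac1H\sum_q\int_{t_k}^{t_{k+1}}\mathcal L^q_s\big(\varphi(\cdot-Y^q_s)-P^q_{t_k,s}\,\varphi(\cdot-Y^q_{t_k})\big)\,ds .
\end{align*}
We have $[r_k]_0\le C_\theta\Delta_k\,o_h$, where
\[
o_h=\max_{q,k}\Big(\Delta^q_k+\sup_{t_k\le t\le t_{k+1}}|Y^q_t-Y^q_{t_k}|\Big).
\]
Note that $o_h\le3$, and that $o_h\to0$ a.s.\ as $h\to0$.

Since $w^q_k\rho_{t_k}=\varphi(\cdot-Y^q_{t_k})/H$, the definitions give $\rho_{t_{k+1}}=T_k\rho_{t_k}+M_{t_{k+1}}-M_{t_k}+r_k$. The functions $v_k=\rho_{t_k}-M_{t_k}-u_k$ therefore satisfy
\[
v_0=0,\qquad v_{k+1}=T_kv_k+(T_kM_{t_k}-M_{t_k})+r_k .
\]
By \eqref{T} and the discrete Gronwall inequality,
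\begin{equation}\label{Xi}
\Xi:=\max_k\,[\rho_{t_k}-u_k]_0\le C_\theta\Big(\sup_t\,[M_t]_2+o_h\Big).
\end{equation}

\medskip
\noindent{\bf Step III.} \emph{The martingale term.}
By It\^o's formula, for each $y$ and $j\le2$,
\[
D^jM_t(y)=-\frac1H\sum_q\int_0^t\nabla D^j\varphi(y-Y^q_s)\cdot\sigma^q_s\,dW^q_s .
\]
The $W^q$ are independent, so the quadratic variation of this martingale is at most $C_\theta\varphi(y)^2H^{-1}1_\Gamma$. Apply the Burkholder--Davis--Gundy inequality in $L^1$ and integrate in $y$. This gives $\E^0\sup_t[M_t]_2\le C_\theta H^{-1/2}\P^0(\Gamma)$. Choose $h$, depending on the given processes, so that $\E^0[o_h]\le H^{-1/2}\P^0(\Gamma)$. Then, by \eqref{Xi},
\begin{equation}\label{EXi}
\E^0[\Xi+o_h]\le C_\theta H^{-1/2}\,\P^0(\Gamma).
\end{equation}

\medskip
\noindent{\bf Step IV.} \emph{Conclusion.}
Let $t$ belong to the $k$-th interval of the grid. We have $\P^1(I_t=q)=\int w^q_ku_k$ and $\int w^q_k\rho_{t_k}=1/H$. Hence, by \eqref{weights},
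\[
|H\,\P^1(I_t=q)-1|\le C_\theta\Xi .
\]
Similarly,
\[
\E^1\big|\bar Y_{t_k}-Y^{I_t}_{t_k}\big|^2=\sum_q\int|y-Y^q_{t_k}|^2\,w^q_k(y)\,u_k(y)\,dy\le C\theta^2+C\Xi .
\]
Between $t_k$ and $t$, the increments of $\bar Y$ and of $Y^{I_t}$ have second moment at most $Co_h$ under $\P^1$. Also $\E^1|\xi|^2\le C\theta^2$, and both $\hat Y$ and $Y^q$ vanish outside $\Gamma$. Therefore
\[
\E^1\big|\hat Y_t-Y^{I_t}_t\big|^2\le C(\theta^2+\Xi+o_h)\,1_\Gamma .
\]
The first bound in \eqref{T} gives $[u_k]_0\le C_\theta$, so $\Xi\le C_\theta$ and $\E^1|\hat Y_t|^2\le C_\theta1_\Gamma$. In view of \eqref{EXi}, it remains to choose $\theta$ with $C\theta^2\le\eta/2$, and then $H_\eta$ large enough.\qed

\end{document}
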